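# Tight Bounds on the Storage–Download Tradeoff of Private Information Retrieval with Colluding Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In private information retrieval (PIR), a user fetches one of $M$ messages from $N$ servers while hiding its index from every coalition of $T$ servers. Redundant storage makes the retrieval cheaper. With colluding servers, the published lower bounds on the download assume a prescribed storage code, and for coded storage the tight ones also restrict the retrieval scheme.

We determine the whole storage–download tradeoff without these restrictions, for all $N>T\ge2$, in the limit $M\to\infty$. Let $\alpha$ be the storage per server as a fraction of the database, and let $\beta$ be the download per server as a fraction of one message. The optimal tradeoff is the polygonal line through the points
$$(\alpha,\beta)=\Big(\frac1K,\ \frac1{N-T+1-K}\Big),\qquad K=1,\dots,N-T .$$
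Thus it is optimal at every storage budget to split the messages between two Reed–Solomon codes of adjacent dimensions, which is false when $T=1$. The converse covers every single-round scheme and every storage code, including nonlinear and randomized codes that mix different messages. It extends to secure storage and to unresponsive and Byzantine servers.

## I. Introduction

Private information retrieval [2] lets a user read a message from a distributed database without revealing which message is read. A scheme is *$T$-private* if the queries received by any $T$ servers say nothing about the requested index. Early schemes kept a full copy of the database on every server. Erasure coding saves much of this storage, but the user must then download more [3], [4], [5]. A PIR system therefore has two competing costs:

1. The *storage cost* $\alpha$ is the average amount stored by a server, divided by the size of the database.
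2. The *download cost* $\beta$ is the average amount sent by a server, divided by the size of one message.

The tradeoff problem asks which pairs $(\alpha,\beta)$ are possible when the storage code and the retrieval scheme are designed together. A converse has to exclude many kinds of design. For $T=1$, separate maximum distance separable (MDS) coding of each message is beaten by placing data on subsets of the servers [6], [7]. For few messages, further gains come from coding messages jointly [8] and from nonlinear codes [9]. For $T\ge2$, to our knowledge, the tradeoff has not been determined even for linear codes.

**Scope of this work:** We solve the problem for all $N>T\ge2$ when the number of messages is large. Put $P=N-T+1$. We prove that $(\alpha,\beta)$ is achievable if and only if
$$K(K+1)\,\alpha+(P-K)(P-K-1)\,\beta\ \ge\ P\qquad\text{for }K=0,\dots,P-1\tag{1}$$
(Theorem 1). The schemes attaining this region are due to Freij-Hollanti, Gnilke, Hollanti and Karpuk [10], and our contribution is the converse. We also show that a code attaining a vertex of the region must be asymptotically MDS (Corollary 1). Finally, we obtain the exact region with secure storage and faulty servers (Theorem 2).

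Our argument resembles the method that Singhvi, Chopra and Rashmi [1] developed for the conversion bandwidth of MDS codes. They model each download as an arbitrary function of a node's contents. They bound its usefulness by revealing the full contents of a set of nodes, and then average over the choice of that set [1, Lemmas 2 and 8]. This removes the need for linearity or equal loads.

We also condition on the contents of sets of servers and average over these sets. In [1], however, the revealing step relies on the independence of MDS-coded nodes, which an arbitrary storage code lacks. Our main new tool, Lemma 3, replaces it. Roughly, it says that information about the messages that survives the loss of any one server in a set must be paid for by redundancy within that set.

**Outline of the paper:** Section II gives the model and earlier results. Section III proves the entropy inequalities that we need. Section IV applies them to PIR and states the main results. Section V lists what remains open. The Appendix contains the averaging calculation that completes the proof of Theorem 1, and the proof of Corollary 1.

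## II. Background, Notations and Related Work

Write $[n]=\{1,\dots,n\}$ and $Y_{\mathcal S}=(Y_i)_{i\in\mathcal S}$. We omit the braces around singletons, as in $\mathcal C\setminus i$. All random variables take finitely many values. Throughout, $N>T\ge2$ are fixed and $P=N-T+1$.

**Definition 1 (PIR code).** An $(N,T)$ *PIR code* for $M$ messages consists of the following.

1. Independent uniform messages $W_1,\dots,W_M$, each of entropy $L>0$, and stored contents $Y_1,\dots,Y_N$ having an arbitrary joint distribution with the messages. We call $\Xi=(W_{[M]},Y_{[N]})$ the *state*.
2. For each $\theta\in[M]$, a distribution $\pi_\theta$ of query tuples $Q=(Q_1,\dots,Q_N)$. For every set $\mathcal T$ of at most $T$ servers, the distribution of $Q_{\mathcal T}$ under $\pi_\theta$ must not depend on $\theta$.
3. Answer functions $f_1,\dots,f_N$.

A *run for $\theta$* draws $Q\sim\pi_\theta$ independently of $\Xi$ and produces the answers $A_n=f_n(Q_n,Y_n)$.

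**Definition 2 (Costs).** Let $(Q^\theta,A^\theta)$ be a run for $\theta$. The storage cost, download cost and error of a code are
$$\alpha=\frac{\sum_n H(Y_n)}{NML},\qquad \beta=\frac{\sum_n H(A^\theta_n\mid Q^\theta_n)}{NL},\qquad \varepsilon=\frac{\sum_\theta H(W_\theta\mid A^\theta,Q^\theta)}{ML}.$$
By privacy, $\beta$ does not depend on $\theta$. A pair of real numbers $(\alpha,\beta)$ is *achievable* if there is a sequence of codes with $M\to\infty$ and $\varepsilon\to0$ whose two costs have upper limits at most $\alpha$ and $\beta$.

**Remark 1.** The message size $L$ may vary arbitrarily along the sequence. The entropies in Definition 2 are at most the number of bits stored and the expected number of bits sent. By Fano's inequality, a vanishing error probability gives $\varepsilon\to0$. Coins tossed by the servers can be appended to the queries, which preserves privacy and increases neither $\beta$ nor $\varepsilon$. So a converse in this model also holds for the usual operational costs.

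We will consider many runs on the same state. Runs are *independent* if their query tuples are. We write $\mathbf Q$ for the list of all queries in play, which is always independent of $\Xi$. Fixing the value of $\mathbf Q$ turns every answer into a function of $\Xi$ and leaves the distribution of $\Xi$ unchanged. Consequently, an entropy conditioned on $\mathbf Q$ depends only on the joint distribution of the queries of the runs that it mentions.

### A. Storage and Download Costs with Colluding Servers

Let $\mathcal R_P$ be the set of pairs $(\alpha,\beta)$ for which some probability vector $(p_1,\dots,p_{P-1})$ satisfies
$$\alpha\ge\sum_{K=1}^{P-1}\frac{p_K}{K},\qquad \beta\ge\sum_{K=1}^{P-1}\frac{p_K}{P-K}.\tag{2}$$
We recall why these pairs are achievable.

**Proposition 1** (from the scheme of [10])**.** *Every pair in $\mathcal R_P$ is achievable, by linear codes with $\varepsilon=0$ and equal loads on all servers.*

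*Proof.* Fix $K\in[P-1]$ and distinct elements $x_1,\dots,x_N$ of a finite field. Message $m$ consists of $P-K$ polynomials $w_{m,1},\dots,w_{m,P-K}$ of degree less than $K$. Server $n$ stores their values at $x_n$, so $\alpha=1/K$.

For each $j\in[K]$, the user draws independent uniform polynomials $z_{m,i,j}$ of degree less than $T$. Server $n$ is sent the coefficients
$$z_{m,i,j}(x_n)+\mathbf 1\{m=\theta,\ n=i+j-1\},$$
and returns the corresponding combination of its symbols $w_{m,i}(x_n)$. Any $T$ servers see independent uniform coefficients.

For fixed $j$, the $K+T-1$ servers outside $\{j,\dots,j+P-K-1\}$ return values of $\sum_{m,i}z_{m,i,j}w_{m,i}$. This polynomial has degree at most $K+T-2$, so the user can interpolate it. Subtracting it from the other answers gives $w_{\theta,i}(x_{i+j-1})$ for every $i$. As $j$ ranges over $[K]$, the user obtains $K$ values of each $w_{\theta,i}$. Each server sends $K$ symbols and a message has $K(P-K)$, so $\beta\le1/(P-K)$.

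Splitting the messages into parts gives the rational convex combinations of these points, and a limit gives the others. ∎

For replicated storage ($K=1$), this download is asymptotically optimal [11]. For messages encoded separately by an $[N,K]$ MDS code, its asymptotic optimality was conjectured in [10], and the conjecture was extended to secure storage by Jia and Jafar [12]. The formula that [10] proposed for finite $M$ is false [13], [14]. Holzbaur, Freij-Hollanti, Li and Hollanti [15] proved it for linear schemes of full support-rank. Sun and Zhang [16] recently treated faulty servers under the same restrictions, which they remove when $K=1$ or $T=1$.

All of these works fix the storage code, so they concern only the vertices of $\mathcal R_P$. They do not say whether another code is better at the same storage cost, or what happens between the vertices.

### B. Other Related Work

For $T=1$, Attia, Kumar and Tandon [6] found the tradeoff for uncoded storage. Tian [17] and Guo, Zhou and Tian [18] studied unrestricted storage. The latter obtained a factor-two approximation, and noted that placement on subsets of the servers can also be used under collusion. Jointly coded MDS storage is studied in [8], [19].

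Several of our tools have earlier sources. Concavity of averaged entropies and the dual total correlation are due to Han [20]. Adjoining conditionally independent copies of a variable is the method of Zhang and Yeung [21]; it was iterated by Matúš [22] and used for PIR in [17]. The pigeonhole step in Lemma 3 is the one used in correlation rounding [23]. Our passage to a limit is a form of the entropy increment argument [24]. Holding a query fixed while the requested index varies goes back to the single-server lower bound of [2].

## III. Information-Theoretic Inequalities for Arbitrarily Coded Storage

A *polymatroid* on $[N]$ is a nondecreasing submodular set function $f$ with $f(\varnothing)=0$. Joint entropies, their nonnegative combinations, and limits of these are polymatroids. For $\mathcal C\ne\varnothing$ and $\mathcal J\ne[N]$, define
$$\Delta_f(\mathcal C)=f(\mathcal C)-\sum_{i\in\mathcal C}\big[f(\mathcal C)-f(\mathcal C\setminus i)\big],$$
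$$\Gamma_f(\mathcal J)=\sum_{n\notin\mathcal J}\big[f(\mathcal J\cup n)-f(\mathcal J)\big]-\big[f([N])-f(\mathcal J)\big].$$
The first quantity measures redundancy inside $\mathcal C$. The second measures dependence among the elements outside $\mathcal J$, given $\mathcal J$. We begin by averaging both over sets of a given size.

**Lemma 1.** *Let $f$ be a polymatroid, let $\bar f(j)$ be its average over sets of size $j$, and put $f_j=\bar f(j)-\bar f(j-1)$. Then $f_1\ge\dots\ge f_N\ge0$. For uniformly random sets $\mathcal C,\mathcal J$ of size $s\in[N-1]$,*
$$\mathbb E\,\Delta_f(\mathcal C)=\sum_{j=1}^{s-1}j\,(f_j-f_{j+1}),\qquad \mathbb E\,\Gamma_f(\mathcal J)=\sum_{j=s+1}^{N-1}(N-j)(f_j-f_{j+1}).$$

*Proof.* The number $f_j$ is the average of $f(\mathcal S\cup n)-f(\mathcal S)$ over $|\mathcal S|=j-1$ and $n\notin\mathcal S$. It is nonnegative by monotonicity and nonincreasing in $j$ by submodularity. By linearity of expectation,
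$$\mathbb E\,\Delta_f(\mathcal C)=\sum_{j\le s}(f_j-f_s),\qquad \mathbb E\,\Gamma_f(\mathcal J)=\sum_{j>s}(f_{s+1}-f_j).$$
Expanding each term into consecutive differences gives the claim. ∎

For random variables we write
$$\Delta(Y_{\mathcal C})=H(Y_{\mathcal C})-\sum_{i\in\mathcal C}H(Y_i\mid Y_{\mathcal C\setminus i}).$$
This is the dual total correlation. It vanishes when the $Y_i$ are independent, and it bounds the information common to all the tuples $Y_{\mathcal C\setminus i}$.

**Lemma 2.** *Let $Y_i$, $i\in\mathcal C\neq\varnothing$, be functions of a random variable $\Xi$. For every random variable $\Omega$,*
$$I(\Omega;\Xi)\le\Delta(Y_{\mathcal C})+\sum_{i\in\mathcal C}I(\Omega;\Xi\mid Y_{\mathcal C\setminus i}).$$

*Proof.* The chain rule gives $H(Y_{\mathcal C}\mid\Omega)\ge\sum_iH(Y_i\mid Y_{\mathcal C\setminus i},\Omega)$. Hence
$$I(\Omega;Y_{\mathcal C})\le\Delta(Y_{\mathcal C})+\sum_{i\in\mathcal C}I(\Omega;Y_i\mid Y_{\mathcal C\setminus i}).$$
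Add the nonnegative quantity $I(\Omega;\Xi\mid Y_{\mathcal C})$ once to the left side and $|\mathcal C|$ times to the right side. ∎

For linear storage, the natural choice of $\Omega$ is the intersection of the subspaces held by the sets $\mathcal C\setminus i$. Nonlinear variables have no such intersection in general [25]. The next lemma builds a substitute from random guesses of the messages.

**Lemma 3.** *Let $W_\theta,F_\theta,F^i_\theta,Z_\theta,Y_i,E_i$, for $\theta\in[M]$ and $i\in\mathcal C\ne\varnothing$, be functions of a random variable $\Xi$. Assume that*

1. *$W_1,\dots,W_M$ are independent;*
2. *$Z_\theta$ and $F_\theta^i$ are functions of $F_\theta$;*
3. *$F_\theta^i$ is a function of $(E_i,Y_{\mathcal C\setminus i})$.*

*Then, for every integer $r\ge1$,*
$$\sum_\theta I(W_\theta;Z_\theta)\le\Delta(Y_{\mathcal C})+\frac1r\sum_\theta H(Z_\theta)+\sum_{i\in\mathcal C}\Big[H(E_i)+r\sum_\theta I(W_\theta;F_\theta\mid F^i_\theta)\Big].$$

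*Proof.* Given $\Xi$, draw variables $\hat W_{\theta,j}$, for $\theta\in[M]$ and $j\in[r]$, independently of each other. Draw $\hat W_{\theta,j}$ from the conditional distribution of $W_\theta$ given the realized value of $F_\theta$. Let $\Omega$ be the collection of all these variables. Given $F_\theta$, the variables $W_\theta,\hat W_{\theta,1},\dots,\hat W_{\theta,r}$ are then independent and identically distributed.

We first show that $\Omega$ says almost as much about $W_\theta$ as $Z_\theta$ does. Since $Z_\theta$ is a function of $F_\theta$,
$$\sum_{j=1}^{r}I(W_\theta;Z_\theta\mid\hat W_{\theta,[j-1]})=\sum_{j=1}^{r}I(\hat W_{\theta,j};Z_\theta\mid\hat W_{\theta,[j-1]})\le H(Z_\theta).$$
Some term on the left is therefore at most $H(Z_\theta)/r$. For the corresponding $j$,
$$I(W_\theta;Z_\theta)\le I(W_\theta;\hat W_{\theta,[j-1]})+I(W_\theta;Z_\theta\mid\hat W_{\theta,[j-1]})\le I(W_\theta;\Omega)+\frac{H(Z_\theta)}r.$$
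By the independence of the messages, $\sum_\theta I(W_\theta;\Omega)\le I(W_{[M]};\Omega)\le I(\Xi;\Omega)$. Thus
$$\sum_\theta I(W_\theta;Z_\theta)\le I(\Omega;\Xi)+\frac1r\sum_\theta H(Z_\theta).\tag{3}$$

Next we bound what $\Omega$ adds to $Y_{\mathcal C\setminus i}$:
$$\begin{aligned}
I(\Omega;\Xi\mid Y_{\mathcal C\setminus i})
&\le H(E_i)+H(\Omega\mid E_i,Y_{\mathcal C\setminus i})-H(\Omega\mid\Xi)&&\text{(Chain rule)}\\
&\le H(E_i)+\sum_{\theta,j}H(\hat W_{\theta,j}\mid F^i_\theta)-H(\Omega\mid\Xi)&&\text{(Assumption 3)}\\
&=H(E_i)+\sum_{\theta,j}\big[H(\hat W_{\theta,j}\mid F^i_\theta)-H(\hat W_{\theta,j}\mid F_\theta)\big]&&\text{(Construction of }\Omega)\\
&=H(E_i)+r\sum_\theta I(W_\theta;F_\theta\mid F^i_\theta).
\end{aligned}$$
The last step holds because $(\hat W_{\theta,j},F_\theta)$ is distributed as $(W_\theta,F_\theta)$ and $F^i_\theta$ is a function of $F_\theta$. Substituting this bound into Lemma 2 and using (3) completes the proof. ∎

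The last inequality of this section concerns repeated runs of a PIR code.

**Lemma 4.** *Fix $\theta$ and $\mathcal S\subseteq[N]$. Let $A^1_{\mathcal S},A^2_{\mathcal S},\dots$ be the answers of the servers in $\mathcal S$ in independent runs for $\theta$, and put $\eta_k=\frac1kH(A^1_{\mathcal S},\dots,A^k_{\mathcal S}\mid\mathbf Q)$.*

*(a) We have $H(A^{k+1}_{\mathcal S}\mid A^1_{\mathcal S},\dots,A^k_{\mathcal S},\mathbf Q)\le\eta_{k+1}\le\eta_k$.*

*(b) Let $Z$ be a function of $\Xi$ and of the queries of other runs, independent of these. For every $\ell\ge1$,*
$$H(A^1_{\mathcal S}\mid Z,\mathbf Q)\ge\eta_\ell-\frac{H(Z\mid\mathbf Q)}\ell.$$

*Proof.* The runs are exchangeable and conditioning reduces entropy, so $H(A^{j}_{\mathcal S}\mid A^1_{\mathcal S},\dots,A^{j-1}_{\mathcal S},\mathbf Q)$ is nonincreasing in $j$. The number $\eta_k$ is the mean of the first $k$ of these terms, which gives (a). Part (b) follows from
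$$\ell\,H(A^1_{\mathcal S}\mid Z,\mathbf Q)\ge H(A^1_{\mathcal S},\dots,A^\ell_{\mathcal S}\mid Z,\mathbf Q)\ge\ell\eta_\ell-H(Z\mid\mathbf Q).\qquad∎$$

## IV. The Storage–Download Tradeoff with Colluding Servers

We measure how much of a message is revealed by certain incomplete sets of answers. If they reveal little, the download must be large. If they reveal much, the storage must be large.

**Definition 3 (Probe).** Let $\mathcal J\subsetneq[N]$. A *$\mathcal J$-probe for $\theta$* performs one independent run for $\theta$ for each server $n\notin\mathcal J$. From the run belonging to $n$, it records only the answers $A_{\mathcal J\cup n}$.

Fix a code. Let $Z_{\theta,k}$ denote the answers recorded by $k$ independent $\mathcal J$-probes for $\theta$. Let $A^{\theta,1},A^{\theta,2},\dots$ be the answers in independent runs for $\theta$. Define
$$g(\mathcal S)=\frac{H(Y_{\mathcal S})}{ML},\qquad h^{(k)}(\mathcal S)=\frac1{kML}\sum_\theta H(A^{\theta,1}_{\mathcal S},\dots,A^{\theta,k}_{\mathcal S}\mid\mathbf Q),$$
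$$\omega^{(k)}(\mathcal J)=\frac1{ML}\sum_\theta I(W_\theta;Z_{\theta,k}\mid\mathbf Q).$$
These quantities have the following properties.

1. The functions $g$ and $h^{(k)}$ are polymatroids, with $\sum_ng(n)=N\alpha$ and $\sum_nh^{(k)}(n)\le N\beta$.
2. By Lemma 4(a), $h^{(k)}$ is nonincreasing in $k$. The numbers $\omega^{(k)}(\mathcal J)$ lie in $[0,1]$ and are nondecreasing in $k$.
3. A probe uses at most $N$ runs, and the answers of a run have entropy at most $N\beta L$ given the queries. So, with $c=N^2\beta$,
$$H(Z_{\theta,k}\mid\mathbf Q)\le ckL.\tag{4}$$

### A. Download and Storage Analysis

We first bound the part of a message that the probes miss.

**Lemma 5.** *Let $\mathcal J\subsetneq[N]$ and $d=N-|\mathcal J|$. For all $k,\ell\ge1$,*
$$1-\varepsilon-\omega^{(k)}(\mathcal J)\le\sum_{n\notin\mathcal J}h^{(k)}(\mathcal J\cup n)-(d-1)h^{(\ell)}(\mathcal J)-h^{(\ell)}([N])+\frac{dck+1}{\ell}.$$

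*Proof.* Fix $\theta$, write $Z=Z_{\theta,k}$, and let $A$ be the answers of one more independent run for $\theta$. With all entropies conditioned on $\mathbf Q$,
$$\begin{aligned}
L-I(W_\theta;Z)-H(W_\theta\mid A)&\le H(W_\theta\mid Z)-H(W_\theta\mid A,Z)\\
&=H(A\mid Z)-H(A\mid Z,W_\theta)\\
&\le H(A_{\mathcal J}\mid Z)+\sum_{n\notin\mathcal J}H(A_n\mid A_{\mathcal J},Z)-H(A\mid Z,W_\theta)\\
&=\sum_{n\notin\mathcal J}H(A_{\mathcal J\cup n}\mid Z)-(d-1)H(A_{\mathcal J}\mid Z)-H(A\mid Z,W_\theta).
\end{aligned}$$
Let $\eta_k(\mathcal S)$ be as in Lemma 4. For each $n\notin\mathcal J$, the variable $Z$ contains the answers of $\mathcal J\cup n$ in $k$ independent runs. Lemma 4 and (4) therefore give
$$H(A_{\mathcal J\cup n}\mid Z)\le\eta_k(\mathcal J\cup n),\qquad H(A_{\mathcal J}\mid Z)\ge\eta_\ell(\mathcal J)-\frac{ckL}\ell,$$
$$H(A\mid Z,W_\theta)\ge\eta_\ell([N])-\frac{(ck+1)L}\ell.$$
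Substitute these bounds, sum over $\theta$, and divide by $ML$. ∎

We now bound the part that the probes reveal. This is where $T\ge2$ is used, since the coalitions in the proof contain one server of $\mathcal C$ and one server outside $\mathcal J$.

**Lemma 6.** *Let $\varnothing\ne\mathcal C\subseteq\mathcal J\subsetneq[N]$ with $|\mathcal J\setminus\mathcal C|=T-2$. For all $\ell\ge k\ge1$ and $r\ge1$,*
$$\omega^{(k)}(\mathcal J)\le\Delta_g(\mathcal C)+\frac{ck}r+Nr\big[\omega^{(N\ell)}(\mathcal J)-\omega^{(\ell)}(\mathcal J)\big]+\frac{Nc\ell}M.$$

*Proof.* For $i\in\mathcal C$ and $n\notin\mathcal J$, put $\mathcal T_{i,n}=(\mathcal J\setminus\mathcal C)\cup\{i,n\}$. This set has $T$ elements, and
$$\mathcal J\cup n=\mathcal T_{i,n}\cup(\mathcal C\setminus i).\tag{5}$$
For each triple $(i,j,n)$ with $i\in\mathcal C$, $j\in[\ell]$ and $n\notin\mathcal J$, we construct $M$ coupled runs. First draw the queries of $\mathcal T_{i,n}$ from their marginal distribution, which by privacy is the same under every $\pi_\theta$. Then, for each $\theta$, draw the remaining queries from their conditional distribution under $\pi_\theta$. Do this independently for different triples and independently of $\Xi$.

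Let $F^i_\theta$ collect, over all $j$ and $n$, the answers of $\mathcal J\cup n$ in the run for $\theta$ with label $(i,j,n)$. Put $F_\theta=(F^i_\theta)_{i\in\mathcal C}$. For a fixed $\theta$ the runs are independent. So $F^i_\theta$ is the record of $\ell$ independent probes, and $F_\theta$ is the record of $|\mathcal C|\ell$ independent probes. Let $Z_\theta$ be the record of $k$ of them.

Let $E_i$ collect, over all $j$ and $n$, the answers of $\mathcal T_{i,n}$ in the runs with label $(i,j,n)$. These answers are the same for all $\theta$, because the queries are. In particular, $E_i$ is part of $F^i_1$, so $H(E_i\mid\mathbf Q)\le c\ell L$ by (4). By (5), every other answer in $F^i_\theta$ comes from a server in $\mathcal C\setminus i$. Hence, for each value of $\mathbf Q$ and every $\theta$, the variable $F^i_\theta$ is a function of $(E_i,Y_{\mathcal C\setminus i})$.

We may therefore apply Lemma 3 for each value of $\mathbf Q$ and average. Its left side becomes $ML\,\omega^{(k)}(\mathcal J)$. On the right side, $\Delta(Y_{\mathcal C})=ML\,\Delta_g(\mathcal C)$, and $\sum_\theta H(Z_\theta\mid\mathbf Q)\le MckL$ by (4). Finally,
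$$\sum_\theta I(W_\theta;F_\theta\mid F^i_\theta,\mathbf Q)=ML\big[\omega^{(|\mathcal C|\ell)}(\mathcal J)-\omega^{(\ell)}(\mathcal J)\big].$$
Divide by $ML$, and use $|\mathcal C|\le N$ and the monotonicity of $\omega^{(\cdot)}$. ∎

All error terms in Lemmas 5 and 6 disappear when the limits are taken in a suitable order.

**Lemma 7.** *Let a sequence of codes achieve $(\alpha,\beta)$. There are polymatroids $g$ and $h$, where $g$ is a subsequential limit of the functions $H(Y_{\mathcal S})/(ML)$, such that $\sum_ng(n)\le N\alpha$, $\sum_nh(n)\le N\beta$, and*
$$\Delta_g(\mathcal C)+\Gamma_h(\mathcal J)\ge1\tag{6}$$
*whenever $\varnothing\ne\mathcal C\subseteq\mathcal J\subsetneq[N]$ and $|\mathcal J\setminus\mathcal C|=T-2$.*

*Proof.* The numbers $c$, $g(\mathcal S)$, $h^{(k)}(\mathcal S)$ and $\omega^{(k)}(\mathcal J)$ form a countable family, and each is bounded along the sequence. Pass to a subsequence along which they all converge, and denote the limits by the same symbols. For fixed $k,\ell,r$, Lemmas 5 and 6 hold for these limits with the terms $\varepsilon$ and $Nc\ell/M$ deleted.

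The limits are still monotone in $k$. So $h=\lim_kh^{(k)}$ and $\omega=\lim_k\omega^{(k)}$ exist, and $g$ and $h$ are polymatroids with the stated bounds on singletons.

In Lemma 5, let $\ell\to\infty$ and then $k\to\infty$. This gives
$$1-\omega(\mathcal J)\le\sum_{n\notin\mathcal J}h(\mathcal J\cup n)-(d-1)h(\mathcal J)-h([N])=\Gamma_h(\mathcal J).$$
In Lemma 6, first let $\ell\to\infty$ with $k$ and $r$ fixed. The bracket tends to zero because $\omega^{(\ell)}(\mathcal J)$ converges. Then let $r\to\infty$, and finally $k\to\infty$. This gives $\omega(\mathcal J)\le\Delta_g(\mathcal C)$. Adding the two inequalities proves (6). ∎

Averaging (6) with Lemma 1 yields the main result. The calculation is in the Appendix.

**Theorem 1.** *Let $N>T\ge2$ and $P=N-T+1$. The set of achievable pairs for $(N,T)$ PIR codes is exactly $\mathcal R_P$. Equivalently, $(\alpha,\beta)$ is achievable if and only if it satisfies (1).*

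**Remark 2.** The vertices of $\mathcal R_P$ lie on the curve $1/\alpha+1/\beta=P$, and by Theorem 1 no other point of this curve is achievable. For example, when $(N,T)=(4,2)$ the region is
$$\alpha\ge\tfrac12,\qquad\beta\ge\tfrac12,\qquad\alpha+\beta\ge\tfrac32,$$
which excludes $(2/3,2/3)$. The parameters $(N,T)=(3,1)$ have the same $P$, but there $(2/3,2/3)$ is achieved by uncoded storage [6]. So the hypothesis $T\ge2$ cannot be dropped.

The equality case shows that MDS storage is forced at the vertices. This too is proved in the Appendix.

**Corollary 1.** *Let a sequence of codes achieve $(1/K,1/(P-K))$, where $K\in[P-1]$. Then $H(Y_n)=(1/K+o(1))ML$ for every server $n$, and $H(W_{[M]}\mid Y_{\mathcal S})=o(ML)$ for every set $\mathcal S$ of $K$ servers.*

### B. Secure Storage and Faulty Servers

A code is *$X$-secure* if the contents of any $X$ servers are independent of $W_{[M]}$. It is *$(U,B)$-robust* if the user always recovers $W_\theta$ when any $U$ answers are missing and up to $B$ of the others are changed arbitrarily. The costs remain those of Definition 2, computed from the honest answers.

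**Theorem 2.** *Let $T\ge2$ and $X,U,B\ge0$, and suppose that $P'=N-U-2B-X-T+1\ge2$. The set of pairs achievable by $X$-secure, $(U,B)$-robust $(N,T)$ PIR codes is exactly $\mathcal R_{P'}$.*

*Proof.* For every $M$ and every $K\in[P'-1]$, Jia and Jafar [12, Theorem 1] construct such a code over any sufficiently large field. Each server stores $ML/K$, all responding servers send equally many symbols, and $L$ divided by their total download equals $1-\frac{K+X+T+2B-1}{N-U}$. This achieves $(1/K,1/(P'-K))$. Splitting the messages gives all of $\mathcal R_{P'}$.

For the converse, we first recall the standard fact (cf. [26]) that the queries and the honest answers of any $N-U-2B$ servers determine $W_\theta$. Otherwise, for some query tuple, two states with different values of $W_\theta$ would give the same answers on these servers. Silence $U$ of the other servers, let $B$ of them answer according to the first state, and let the last $B$ answer according to the second. The result is consistent with both states, contradicting robustness.

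Suppose now that $(\alpha,\beta)\notin\mathcal R_{P'}$ is achievable. Separate it from $\mathcal R_{P'}$ by a line, and perturb the coefficients to make them positive. This gives $\lambda,\mu>0$ with
$$\lambda\alpha+\mu\beta<\min_{K\in[P'-1]}\Big(\frac\lambda K+\frac\mu{P'-K}\Big).\tag{7}$$
Put $N'=N-U-2B-X$. For each code in the achieving sequence, let $\mathcal N$ consist of the $N'$ servers with the smallest values of
$$\lambda\,\frac{H(Y_n)}{ML}+\mu\,\frac{H(A_n\mid Q_n)}L,$$
and let $\mathcal X$ be a set of $X$ other servers.

Condition on a value $y$ of $Y_{\mathcal X}$. By security, the distribution of the messages is unchanged. The answers of $\mathcal X$ become functions of the queries, so $A_{\mathcal N}$ and $Q$ determine $W_\theta$. Given $Q_{\mathcal N}$, the other queries are independent of $(W_\theta,A_{\mathcal N})$, so they can be dropped. We obtain an $(N',T)$ PIR code on $\mathcal N$ with $\varepsilon=0$.

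Conditioning reduces entropy. Hence, for some $y$, the $(\lambda,\mu)$-weighted cost of the new code is at most that of the original code. Since $\lambda,\mu>0$, both costs of the new codes are bounded, so they converge along a subsequence. Their limit is achievable by $(N',T)$ codes and satisfies (7). As $N'-T+1=P'$, this contradicts Theorem 1. ∎

## V. Conclusion

For every $N>T\ge2$, we determined the storage–download tradeoff of $T$-private information retrieval as the number of messages grows. The converse assumes nothing about the structure of the storage code. In this limit, joint coding, nonlinear coding and placement on subsets of the servers give no advantage over sharing between two Reed–Solomon codes. In the special case of separately MDS-coded storage with $T\ge2$, the vertices of the region give the asymptotic rates conjectured in [10], [12].

*Open Problems and Future Work.* Our results do not determine the tradeoff for a fixed number of messages, where better schemes exist [13], [14]. The proof of Lemma 7 is uniform in the message size, but it gives no explicit rate of convergence in $M$. The argument also needs the queries to be independent of the stored data, so it does not cover interactive schemes. Finally, Lemma 6 uses only the privacy of the coalitions $\mathcal T_{i,n}$, and it would be interesting to know for which other collusion patterns the resulting bounds are tight.

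## Appendix

*Proof of Theorem 1.* Proposition 1 gives achievability. Conversely, let $(\alpha,\beta)$ be achievable. Take $g$ and $h$ from Lemma 7, and let $g_j$ and $h_j$ be their averaged increments as in Lemma 1. Then $g_1\le\alpha$ and $h_1\le\beta$. For $j\in[P-1]$, define the nonnegative numbers
$$u_j=j\,(g_j-g_{j+1}),\qquad v_j=(P-j)\,(h_{j+T-1}-h_{j+T}).$$

Fix $K\in\{0,\dots,P-1\}$. Choose $\mathcal J$ uniformly among the sets of size $K+T-1\le N-1$, and choose $\mathcal C$ uniformly among its subsets of size $K+1$. Then $|\mathcal J\setminus\mathcal C|=T-2$, and $\mathcal C$ is uniform among all sets of its size. Taking expectations in (6) and applying Lemma 1 gives
$$\sum_{j\le K}u_j+\sum_{j>K}v_j\ge1.\tag{8}$$

Put $s_K=\min\{1,\sum_{j\le K}u_j\}$. This sequence is nondecreasing, with $s_0=0$, and $s_{P-1}=1$ by (8). So $p_K=s_K-s_{K-1}$ defines a probability vector on $[P-1]$. By its definition and (8), for every $K$,
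$$\sum_{j\le K}(u_j-p_j)\ge0,\qquad\sum_{j>K}(v_j-p_j)\ge0.\tag{9}$$

Let $w_j=1/j$ for $j\in[P-1]$, and let $w_P=0$. Summation by parts gives
$$\sum_{j=1}^{P-1}\frac{u_j-p_j}j=\sum_{K=1}^{P-1}(w_K-w_{K+1})\sum_{j\le K}(u_j-p_j)\ge0.\tag{10}$$
The same calculation with the indices reversed, using the second half of (9), gives $\sum_j(v_j-p_j)/(P-j)\ge0$. Therefore
$$\alpha\ge g_1\ge g_1-g_P=\sum_{j=1}^{P-1}\frac{u_j}j\ge\sum_{j=1}^{P-1}\frac{p_j}j,\tag{11}$$
$$\beta\ge h_1\ge h_T-h_N=\sum_{j=1}^{P-1}\frac{v_j}{P-j}\ge\sum_{j=1}^{P-1}\frac{p_j}{P-j}.$$
This is (2), so $(\alpha,\beta)\in\mathcal R_P$.

It remains to compare (1) and (2). The points $(1/K,1/(P-K))$ lie on the strictly convex decreasing curve $1/\alpha+1/\beta=P$. So the boundary of $\mathcal R_P$ consists of the segments joining consecutive points, a horizontal ray and a vertical ray. For $1\le K\le P-2$, inequality (1) is an equality at the points with indices $K$ and $K+1$. For $K=0$ and $K=P-1$, it reads $\beta\ge1/(P-1)$ and $\alpha\ge1/(P-1)$. Thus (1) lists exactly the edges of $\mathcal R_P$. ∎

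*Proof of Corollary 1.* Lemma 7 applies to every subsequence, so it suffices to identify the limit $g$ that it produces.

Consider the tangent to the curve $1/\alpha+1/\beta=P$ at $(1/K,1/(P-K))$. It has positive coefficients, and all other vertices lie strictly above it. Hence the vector $p$ constructed above is concentrated at $K$, and every inequality in (11) is an equality. In particular $g_P=0$. The weights $w_j-w_{j+1}$ in (10) are positive, so equality there forces $u=p$. It follows that $g_j=1/K$ for $j\le K$ and $g_j=0$ for $j>K$.

Thus $\bar g(K)=g([N])=1$, and monotonicity gives $g(\mathcal S)=1$ for every set $\mathcal S$ of size $K$. The sums $\sum_{n\in\mathcal S}g(n)$ over these sets are at least $1$ and have average $Kg_1=1$, so they all equal $1$. Since $K<N$, we get $g(n)=1/K$ for every $n$.

Finally, $H(W_\theta\mid Y_{[N]})=H(W_\theta\mid Y_{[N]},Q^\theta)\le H(W_\theta\mid A^\theta,Q^\theta)$. Hence, for $|\mathcal S|=K$,
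$$H(W_{[M]}\mid Y_{\mathcal S})\le H(Y_{[N]})-H(Y_{\mathcal S})+\varepsilon ML=o(ML).\qquad∎$$
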